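\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Ha}{\mathbb H}
\newcommand{\strip}{\mathbb S}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Crosscuts, non-tangential limits and slopes]{Crosscuts, non-tangential limits and the slope of trajectories of holomorphic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta\subsetneq\C$ be any simply connected domain and let $f:\D\to\Delta$ be a Riemann map. We characterize the sequences $\{z_n\}\subset\Delta$ for which $\{f^{-1}(z_n)\}$ converges non-tangentially, using only Euclidean distances and diameters of crosscuts of $\Delta$. The characterization comes from a two-sided estimate of the hyperbolic distance to a geodesic, whose leading constants are best possible. It follows that the Euclidean criterion known for domains starlike at infinity holds along every half-line in every simply connected domain. We also prove that a half-line, and in particular a trajectory of a non-elliptic semigroup, converges orthogonally if and only if the domain is asymptotically symmetric along it. Finally, we describe the Koenigs domains of parabolic semigroups whose slope is any given point of $(-\pi/2,\pi/2)$.
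\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Delta\subsetneq\C$ be a simply connected domain and let $f:\D\to\Delta$ be a Riemann map. We say that a sequence $\{z_n\}\subset\Delta$ {\sl converges non-tangentially in $\Delta$} if $f^{-1}(z_n)$ tends to some $\sigma\in\partial\D$ inside a Stolz region. Its {\sl slope} is the cluster set of $\Arg(1-\overline\sigma f^{-1}(z_n))$, and the convergence is {\sl orthogonal} if the slope is $\{0\}$. We use the same words for curves. This paper concerns the following problem, whose first part was posed by Bracci, Contreras, D\'iaz-Madrigal and Gaussier in \cite{BCDG}.

\medskip
{\bf Question.} Which features of the shape of $\Delta$ determine whether a sequence converges non-tangentially, and with what slope?
\medskip

According to \cite[Theorem 1.1]{BCDG}, a compactly divergent sequence converges non-tangentially exactly when there are a simply connected domain $U\supset\Delta$ and a geodesic ray of $U$ such that $\Delta$ contains a hyperbolic neighborhood of the ray, and the sequence eventually lies in a smaller one. Criteria of the same kind, with horodiscs of $U$, are given for orthogonal convergence in \cite{BCDG2} and for other slopes in \cite{Z1}. They all depend on the hyperbolic geometry of an auxiliary domain, and their necessity is obtained by taking $U=\Delta$. Euclidean criteria for non-tangential convergence were later found for domains starlike at infinity by Bracci, Contreras, D\'iaz-Madrigal, Gaussier and Zimmer \cite{BCDGZ}, and for domains asymptotically starlike at infinity by Bracci and Roth \cite{BR}. See also \cite{CDG2,Z2,CZ} for related results on forward, backward and discrete orbits.

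Our first result is a Euclidean criterion with no hypothesis on the domain. Let $\delta_\Delta(z)$ be the Euclidean distance from $z$ to $\partial\Delta$. A crosscut $C$ of $\Delta$ {\sl separates $z$ from $\{a,b\}$} if $z$ lies in one component of $\Delta\setminus C$ and both $a$ and $b$ lie in the other. Let $M_\Delta(z;a,b)$ be the least $M\geq1$ such that
\[
\dist(z,C)\leq M\min\{\diam C,\ \delta_\Delta(z)\}
\]
for all such crosscuts. Here $\dist$ and $\diam$ are Euclidean.

\begin{theorem}\label{main}
Let $\Delta\subsetneq\C$ be a simply connected domain and let $\{z_n\}_{n\geq0}\subset\Delta$ be compactly divergent. Then $\{z_n\}$ converges non-tangentially in $\Delta$ if and only if
\[
\sup_n\ \limsup_{m\to\infty}M_\Delta(z_n;z_0,z_m)<+\infty.
\]
\end{theorem}

The condition involves no auxiliary domain, conformal metric or prime end. It is a consequence of the next estimate, in which $k_\Delta$ is the hyperbolic distance and $[a,b]_\Delta$ is the geodesic segment from $a$ to $b$.

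\begin{theorem}\label{estimate}
Let $\Delta\subsetneq\C$ be a simply connected domain, let $z,a,b\in\Delta$ and let $M=M_\Delta(z;a,b)$. Then
\[
\frac14\log\frac M{36}\ \leq\ k_\Delta(z,[a,b]_\Delta)\ \leq\ \pi^2(M+1)^2\log(2M+2).
\]
Both bounds are asymptotically attained as $M\to\infty$. In particular, the constants $1/4$ and $\pi^2$ are best possible.
\end{theorem}

The tools are classical. The lower bound rests on a form of the Gehring--Hayman theorem \cite{GH}, and the upper bound on the length--area method. The two terms of the minimum are related to the Gehring--Hayman and separation properties of geodesics studied in \cite{BB}.

Along a half-line the criterion reduces to a comparison of two numbers. Suppose that $p+it\in\Delta$ for all $t\geq0$ and, following \cite{BCDGZ}, let
\[
\delta^\pm(t):=\min\big\{t,\ \dist\big(p+it,\{w\in\C\setminus\Delta:\pm\Re(w-p)\geq0\}\big)\big\}.
\]

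\begin{theorem}\label{ray}
There is an absolute constant $c_0$ with the following property. Let $\Delta\subsetneq\C$ be a simply connected domain containing $p+i[0,+\infty)$, and let $\gamma$ be the geodesic ray from $p$ to the prime end at which this half-line lands. Then, for $t\geq\delta_\Delta(p)$,
\[
\frac14\left|\log\frac{\delta^+(t)}{\delta^-(t)}\right|-c_0\leq k_\Delta(p+it,\gamma)\leq\frac12\left|\log\frac{\delta^+(t)}{\delta^-(t)}\right|+c_0.
\]
Hence, if $t_n\to+\infty$, the sequence $\{p+it_n\}$ converges non-tangentially in $\Delta$ if and only if $\delta^+(t_n)/\delta^-(t_n)$ is bounded away from $0$ and $\infty$.
\end{theorem}

For domains starlike at infinity, the last assertion is \cite[Theorem 1.1(1)]{BCDGZ}. The coefficients $1/4$ and $1/2$ are sharp. Theorem \ref{ray} also turns \cite[Theorem 1.1]{BCDG} into a condition which is necessary and sufficient for each fixed auxiliary domain $U$ (see Corollary \ref{everyU}).

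We now turn to the value of the slope. Let $(\phi_t)$ be a non-elliptic semigroup of holomorphic self-maps of $\D$ with Koenigs function $h$, so that $h(\phi_t(z))=h(z)+it$. The slope of the trajectory of $z$ is the slope of the half-line $h(z)+it$ in $h(\D)$. It may be a non-degenerate interval \cite{Bet,CDG,BCDG}. One might expect orthogonal convergence to be equivalent to $\delta^+/\delta^-\to1$, but this is false (see Proposition \ref{example}). The correct condition takes into account everything that is accessible from $p+it$ at the scale $\delta_\Delta(p+it)$.

For $z\in\Delta$ and $\varepsilon\in(0,1)$, let $Q_\Delta(z,\varepsilon)$ be the connected component containing $z$ of
\[
\{w\in\Delta:\ \delta_\Delta(w)>\varepsilon\delta_\Delta(z),\ |w-z|<\delta_\Delta(z)/\varepsilon\}.
\]

\begin{theorem}\label{orth}
Let $\Delta\subsetneq\C$ be a simply connected domain containing $p+i[0,+\infty)$. This half-line converges orthogonally in $\Delta$ if and only if, for every $\varepsilon\in(0,1)$, the mirror image of $Q_\Delta(p+it,\varepsilon)$ in the line $\{\Re w=\Re p\}$ is contained in $\Delta$ for all sufficiently large $t$.
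\end{theorem}

Taking $\Delta=h(\D)$ and $p=h(z)$, we obtain a Euclidean characterization of the trajectories which converge orthogonally to the Denjoy--Wolff point.

Theorem \ref{slope} treats the other values of the slope. It shows that, for a parabolic semigroup of zero hyperbolic step, one half of the Koenigs domain can be prescribed at will, and that a slope $\{\theta\}$ with $|\theta|<\pi/2$ then determines the other half asymptotically. For $\theta\neq0$ this description is not purely Euclidean: the second half is bounded by a level line of harmonic measure of the first, reflected.

The paper is organized as follows. Section \ref{prelim} collects known facts. Theorems \ref{main} and \ref{estimate} are proved in Section \ref{cuts}, and Theorem \ref{ray} in Section \ref{rays}. Section \ref{compare} compares slopes in two domains, neither of which need contain the other. Section \ref{slopes} contains Theorems \ref{orth} and \ref{slope} and the counterexample.

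\medskip
{\bf Notations.} We let $\Ha:=\{\Re w>0\}$ and $\strip:=\{|\Im\zeta|<\pi/2\}$. The boundary of $\Delta$ in the Riemann sphere $\C_\infty$ is $\partial_\infty\Delta$. Euclidean and hyperbolic open discs are denoted by $B(z,r)$ and $B_\Delta(z,R)$. We write $w^*:=-\overline w$. The domains $\Delta$ and $U$ are always simply connected and different from $\C$.

\section{Geodesics and crosscuts in simply connected domains}\label{prelim}

In this section we state the results that are used without proof. The hyperbolic metric $\kappa_\Delta$ and distance $k_\Delta$ are normalized by $k_\D(0,r)=\artanh r$. By Koebe's theorem (see \cite[Section 3]{BCDG}),
\begin{equation}\label{koebe}
\frac{|v|}{4\delta_\Delta(z)}\leq\kappa_\Delta(z;v)\leq\frac{|v|}{\delta_\Delta(z)},
\end{equation}
\begin{equation}\label{distance}
|z-w|\leq\big(e^{4k_\Delta(z,w)}-1\big)\min\{\delta_\Delta(z),\delta_\Delta(w)\}.
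\end{equation}
If $B_\Delta(z,R)\subset U$ and $w\in B_\Delta(z,R)$, then the Schwarz lemma gives
\begin{equation}\label{local}
\kappa_U(z;v)\leq\frac{\kappa_\Delta(z;v)}{\tanh R},\qquad \tanh k_U(z,w)\leq\frac{\tanh k_\Delta(z,w)}{\tanh R}.
\end{equation}

A compactly divergent sequence converges non-tangentially if and only if it stays at bounded hyperbolic distance from a geodesic ray \cite[Proposition 4.5]{BCDG}.

Slopes are conveniently read in the strip. Let $F:\Delta\to\strip$ be a biholomorphism. Then $\exp F(f(\zeta))=c\frac{\sigma+\zeta}{\sigma-\zeta}+ib$ for some $\sigma\in\partial\D$, $c>0$ and $b\in\R$. Hence
\begin{equation}\label{angle}
\Arg(1-\overline\sigma f^{-1}(z))=-\Im F(z)+o(1)\quad\text{as }\Re F(z)\to+\infty.
\end{equation}

A {\sl crosscut} of $\Delta$ is an open Jordan arc $C\subset\Delta$ whose two ends converge to points of $\partial_\infty\Delta$, possibly equal. The set $\Delta\setminus C$ has exactly two components, one on each side of $C$. If a curve in $\Delta$ tends to a point of $\partial_\infty\Delta$, its preimage under $f$ tends to a point of $\partial\D$, and curves with different endpoints give different points. For these facts, and for Carath\'eodory's kernel and extension theorems, see \cite[Chapters 1 and 2]{Pom}.

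We also need the following consequence of Beurling's projection theorem (see \cite[Section III.9]{GM}).

\begin{theorem}[Beurling]\label{beurling}
Let $E\subset\overline\D$ be a continuum joining $0$ to $\partial\D$. The harmonic measure of $\partial\D$ at a point $\zeta\in\D\setminus E$, relative to $\D\setminus E$, is at most $\frac4\pi\arctan\sqrt{|\zeta|}$.
\end{theorem}

\section{Crosscuts and non-tangential limits}\label{cuts}

This section is devoted to Theorems \ref{estimate} and \ref{main}. We begin with a version of the Gehring--Hayman theorem for diameters. We include the proof in order to have an explicit constant.

\begin{lemma}\label{GH}
Let $c\subset\Delta$ be an arc joining $a$ to $b$. If $q\in\C\setminus\Delta$ and $c\subset\overline{B(q,\ell)}$, then $[a,b]_\Delta\subset\overline{B(q,6\ell)}$.
\end{lemma}

\begin{proof}
Let $w\in[a,b]_\Delta$ with $|w-q|>\ell$, and let $u$ be the harmonic measure of $c$ in $\Delta\setminus c$. Map $\Delta$ onto $\D$ so that $w$ goes to $0$ and $a,b$ go to real points of opposite signs. The image of $c$ and its complex conjugate form a closed curve with odd winding number about $0$. In this coordinate, $u(\zeta)+u(\overline\zeta)\geq1$ on that curve. The minimum principle gives $u(w)\geq1/2$.

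Now let $T(z):=\ell/(z-q)$. The continuum $T(\C_\infty\setminus\Delta)$ contains $0$ and $\infty$, so it contains a continuum in $\overline\D$ joining $0$ to $\partial\D$. Also, $T(c)\cap\D=\emptyset$. By the maximum principle and Theorem \ref{beurling},
\[
\frac12\leq u(w)\leq\frac4\pi\arctan\sqrt{\frac{\ell}{|w-q|}}.
\]
Thus $|w-q|\leq\ell\cot^2(\pi/8)<6\ell$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{estimate}]
Let $w$ be the point of $[a,b]_\Delta$ nearest to $z$ and let $k:=k_\Delta(z,w)$.

\smallskip
{\sl Step 1.} If $C$ separates $z$ from $\{a,b\}$, then $\dist(z,C)\leq6e^{4k}\diam C$.
\smallskip

We may assume that $\ell:=\diam C$ is finite. Let $q$ be an endpoint of $C$, and let $V$ be the component of $\Delta\setminus C$ containing $z$. If $w\notin V$, let $w'$ be a point of $[z,w]_\Delta\cap C$. If $w\in V$, let $w':=w$; in this case $w$ lies on a geodesic segment with both ends on $C$, and Lemma \ref{GH} applies. In both cases $k_\Delta(z,w')\leq k$ and $\delta_\Delta(w')\leq|w'-q|\leq6\ell$. By \eqref{distance},
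\[
\dist(z,C)\leq|z-w'|+|w'-q|\leq6\ell e^{4k}.
\]

{\sl Step 2.} If $C$ separates $z$ from $\{a,b\}$, then $\dist(z,C)\leq36e^{4k}\delta_\Delta(z)$.
\smallskip

Write $d:=\dist(z,C)$ and $\delta:=\delta_\Delta(z)$. We may assume that $d>3\delta$. Choose $q\in\partial\Delta$ with $|z-q|=\delta$ and let $T(\xi):=1/(\xi-q)$. Then $|T(z)|=1/\delta$, while $|T|\leq1/(d-\delta)$ on $C$. Hence
\[
\dist(T(z),T(C))\geq\frac1{2\delta},\qquad\diam T(C)\leq\frac3d.
\]
Step 1, applied in the domain $T(\Delta)\subset\C$, gives $d\leq36e^{4k}\delta$. Steps 1 and 2 show that $M\leq36e^{4k}$, which is the lower bound.

\smallskip
{\sl Step 3.} The upper bound.
\smallskip

We may assume that $k>0$, $z=0$ and $\delta_\Delta(0)=1$. Let $g:\strip\to\Delta$ be the biholomorphism with $g(0)=0$ and $g(2k)=w$. Since $w$ is the nearest point, $[a,b]_\Delta$ lies beyond the geodesic through $w$ perpendicular to $[z,w]_\Delta$. That is, $\Re g^{-1}\geq2k$ on $[a,b]_\Delta$.

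Let $C_x:=g(x+i(-\pi/2,\pi/2))$. As $\Delta$ has finite spherical area, $C_x$ has finite spherical length for almost every $x$. So, for almost every $x\in(0,2k)$, it is a crosscut separating $0$ from $\{a,b\}$. For such $x$, the number $d:=\dist(0,C_x)$ satisfies $d\leq M$ and $\diam C_x\geq d/M$.

Let $\rho(\xi):=1/|\xi|$ for $1/2\leq|\xi|\leq M+1$, and $\rho:=0$ elsewhere. We claim that
\[
\int_{C_x}\rho\,|d\xi|\geq\frac1{M+1}.
\]
If $d<1/2$, then $C_x$ crosses the annulus $\{1/2<|\xi|<1\}$, and the integral is at least $\log2$. If $d\geq1/2$, let $d':=d(1+1/M)\leq M+1$. If $C_x$ meets $\{|\xi|=d'\}$, the integral is at least $\log(1+1/M)\geq1/(M+1)$. Otherwise $C_x\subset\{d\leq|\xi|<d'\}$, and the integral is at least $\diam C_x/d'\geq1/(M+1)$. This proves the claim.

By the Cauchy--Schwarz inequality and integration in $x$,
\[
\frac{2k}{(M+1)^2}\leq\pi\int_0^{2k}\!\!\int_{-\pi/2}^{\pi/2}(\rho\circ g)^2|g'|^2\,dy\,dx\leq\pi\int_\C\rho^2=2\pi^2\log(2M+2).\qedhere
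\]
\end{proof}

The next proposition completes the proof of Theorem \ref{estimate}.

\begin{proposition}
Write $M=M_\Delta(z;a,b)$ and $k=k_\Delta(z,[a,b]_\Delta)$. There is a family of configurations $(\Delta,z,a,b)$ along which $M\to\infty$ and $k/\log M\to1/4$. There is another along which $M\to\infty$ and $k/(M^2\log M)\to\pi^2$.
\end{proposition}

\begin{proof}
Take $\Delta=\C\setminus(-\infty,0]$, $z=1$ and $a=b=T>1$. Then $k=\frac14\log T$. The circles centered at $0$ give $M\geq T-1$, and we know that $M\leq36T$. This is the first family.

For the second, let $\varepsilon>0$ be small, let $h:=2\pi\varepsilon$, and put
\[
\Sigma:=\{e^{(\varepsilon+i)s}:s\geq0\},\qquad\Delta:=\C\setminus\Sigma,\qquad z:=0.
\]
Then $\delta_\Delta(0)=1$. The spiral $c(s):=e^{\pi\varepsilon+(\varepsilon+i)s}$ lies in $\Delta$, and $c(-\pi)=-1$. Choose $s_0$ with $|c(s_0)|=1/h$, and let $a:=c(s_0)$ and $b:=c(s_0+\pi)$. Note that $|a-b|\geq2/h$. Since the upper bound is already proved, it suffices to show that, as $\varepsilon\to0$,
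\begin{equation}\label{spiral}
M\leq\frac{1+o(1)}h,\qquad k\geq\frac{\pi^2-o(1)}{h^2}\log\frac1h.
\end{equation}

Let $C$ separate $0$ from $\{a,b\}$ and let $d:=\dist(0,C)$. As $C$ meets the path $[-1,0]\cup c([-\pi,s_0])$, we have $d\leq1/h$. Fix $\eta\in(0,1)$ and suppose that $\diam C\leq(1-\eta)hd$. The endpoints $w_j=e^{(\varepsilon+i)s_j}$, $j=1,2$, of $C$ then satisfy $|\log(w_1/w_2)|\leq(1-\eta/2)h$, provided $\varepsilon$ is small in terms of $\eta$. The real part of this logarithm gives $|s_1-s_2|\leq2\pi-\pi\eta$. The imaginary part shows that $s_1-s_2$ is within $h$ of a multiple of $2\pi$. For $h<\pi\eta$ it follows that $|s_1-s_2|\leq h$.

Therefore $C$ and the arc of $\Sigma$ between its endpoints form a Jordan curve of diameter at most $4hd$. The point $0$ is outside this curve, so the other component of $\Delta\setminus C$ is inside. Hence $|a-b|\leq4hd\leq4$, a contradiction. Thus $\diam C>(1-\eta)hd$, and the first inequality in \eqref{spiral} follows.

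The exponential maps the strip $P:=\{0<\Re\zeta-\varepsilon\Im\zeta<h\}$ biholomorphically onto a domain $\Delta_0\subset\Delta$, which coincides with $\Delta$ outside $\overline\D$. If $|w|\geq2$, then $\delta_\Delta(w)\leq h|w|$. By \eqref{distance}, for each fixed $R$ and small $\varepsilon$ we get $B_\Delta(w,R)\subset\Delta_0$ at all such $w\in\Delta$. By \eqref{local}, $\kappa_\Delta\geq(1-o(1))\kappa_{\Delta_0}$ uniformly on $\Delta\cap\{|w|\geq2\}$.

The width of $P$ is less than $h$, so $\kappa_P(\zeta;v)\geq\pi|v|/(2h)$. Along the lift to $P$ of a path from $\{|w|=2\}$ to $a$, the imaginary part changes by at least $(\log\frac1{2h}-h)/\varepsilon$. Applying this to the part of $[0,a]_\Delta$ after its last passage through $\{|w|=2\}$, we obtain
\[
k_\Delta(0,a)\geq(1-o(1))\frac{\pi^2}{h^2}\Big(\log\frac1{2h}-h\Big).
\]
Finally, $a$ and $b$ lift to points of the central line of $P$ at bounded distance from each other. So $k_\Delta(a,b)\leq k_{\Delta_0}(a,b)=O(1/h)$. Since $k\geq k_\Delta(0,a)-k_\Delta(a,b)$, \eqref{spiral} is proved.
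\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $f(0)=z_0$. Let $\zeta_n:=f^{-1}(z_n)$. By Theorem \ref{estimate}, the condition in the statement is equivalent to
\begin{equation}\label{cond}
\sup_n\ \limsup_{m\to\infty}k_\D(\zeta_n,[0,\zeta_m]_\D)<+\infty.
\end{equation}
If a subsequence $\{\zeta_{m_j}\}$ tends to $\sigma\in\partial\D$, then $k_\D(\zeta,[0,\zeta_{m_j}]_\D)\to k_\D(\zeta,[0,1)\sigma)$ for each $\zeta\in\D$. Hence non-tangential convergence implies \eqref{cond}. Conversely, assume \eqref{cond} and let $\sigma$ be any cluster point of $\{\zeta_m\}$. Then the whole sequence is at bounded distance from the radius $[0,1)\sigma$. Being compactly divergent, it converges non-tangentially.
\end{proof}

\section{Half-lines and distances to the two sides}\label{rays}

Here we estimate $M_\Delta$ near a half-line contained in $\Delta$, and then return to the setting of \cite[Theorem 1.1]{BCDG}.

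\begin{proof}[Proof of Theorem \ref{ray}]
Assume that $p=0$ and fix $t\geq\delta_\Delta(0)$. By symmetry, we may suppose that $\mu:=\delta^-(t)\leq\nu:=\delta^+(t)$. Then $\mu=\min\{t,\delta_\Delta(it)\}$ and $\delta_\Delta(it)\leq2t$, so
\[
\mu\leq\delta_\Delta(it)\leq2\mu.
\]
Also, $\Delta$ contains the half-disc $B(it,\nu)\cap\{\Re w\geq0\}$. It is enough to prove the inequalities with $\gamma$ replaced by $[0,iT]_\Delta$, where $T>2t$, and then let $T\to+\infty$.

For the lower bound we show that $M_\Delta(it;0,iT)\geq\nu/(4\mu)$. This is trivial if $\nu<4\mu$. Otherwise the circle $\{|w-it|=\nu/2\}$ meets $\C\setminus\Delta$, because $\C_\infty\setminus\Delta$ is connected. The component $C$ of its intersection with $\Delta$ that contains the right semicircle is therefore a crosscut. It meets the imaginary axis only at $i(t\pm\nu/2)$, and crosses it there. So it separates $it$ from $\{0,iT\}$. Since $\dist(it,C)/\delta_\Delta(it)\geq\nu/(4\mu)$, the lower bound follows from Theorem \ref{estimate}.

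For the upper bound let $w:=it+\nu/2$. Then $\delta_\Delta(w)\geq\nu/2$. Going from $it$ to $it+\mu/2$ in $B(it,\mu)$, and from there to $w$ in $B(w,\nu/2)$, we find
\[
k_\Delta(it,w)\leq\frac12\log3+\frac12\log\frac{2\nu}\mu.
\]
By Theorem \ref{estimate}, it remains to prove that $M_\Delta(w;0,iT)\leq3$.

Let $P_0$ be the broken line with vertices $w$, $i(t-\nu/2)$, $0$. Let $P_1$ be the one with vertices $w$, $i(t+\nu/2)$, $iT$. Both lie in $\Delta$, and $|q-w|\leq\sqrt2\,|\Im q-t|$ for all $q\in P_0\cup P_1$. A crosscut $C$ separating $w$ from $\{0,iT\}$ contains points $q_0\in P_0$ and $q_1\in P_1$. Hence
\[
\diam C\geq(\Im q_1-t)+(t-\Im q_0)\geq\dist(w,C).
\]

We claim that $C$ meets $K:=\overline{B(it,\nu)}$. This gives $\dist(w,C)\leq3\nu/2\leq3\delta_\Delta(w)$ and ends the proof. If $\nu=t$, then $q_0\in P_0\subset K$. If $\nu<t$, the distances $\delta^\pm(t)$ are attained at points $q^\pm\notin\Delta$, and $\pm\Re q^\pm>0$. The broken line with vertices $q^-$, $it$, $q^+$, without its endpoints, is a crosscut $J\subset K$. It crosses the imaginary axis only at $it$, so it separates $i[0,t)$ from $i(t,+\infty)$. If $C$ missed $K$, then $q_0$ and $q_1$ would belong to these two sets respectively, and $C$ would meet $J$. This is a contradiction.
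\end{proof}

\begin{remark}
Let $p=0$ and $t>1$. For both domains $\{\Re w>-1\}$ and $\C\setminus\{-1+iy:y\leq t\}$ we have $\delta^+(t)/\delta^-(t)=t$. Their explicit Riemann maps show that $k_\Delta(it,\gamma)$ is $\frac12\log t+O(1)$ in the first case and $\frac14\log t+O(1)$ in the second. So neither coefficient in Theorem \ref{ray} can be improved.
\end{remark}

\begin{corollary}\label{everyU}
Let $\Delta\subset U$, and let $\gamma:\R\to U$ be a unit speed geodesic of $U$ with $\gamma([0,+\infty))\subset\Delta$. Let $U^\pm$ be the closures in $U$ of the two components of $U\setminus\gamma(\R)$, and let
\[
r^\pm(t):=\min\{1,\ k_U(\gamma(t),U^\pm\setminus\Delta)\}.
\]
If $t_n\to+\infty$, then $\{\gamma(t_n)\}$ converges non-tangentially in $\Delta$ if and only if $r^+(t_n)/r^-(t_n)$ is bounded away from $0$ and $\infty$.
\end{corollary}

\begin{proof}
By conformal invariance we may take $U=\{|\Re w|<\pi/4\}$ and $\gamma(t)=it$. Then $\kappa_U(w;v)=|v|/\cos(2\Re w)$. Thus $k_U(it,w)\geq|w-it|$ for all $w\in U$, and $k_U(it,w)\leq2|w-it|$ if $|w-it|\leq\pi/6$. It follows that $\delta^\pm(t)\leq r^\pm(t)\leq2\delta^\pm(t)$ for $t\geq1$, and Theorem \ref{ray} applies.
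\end{proof}

The hypothesis of \cite[Theorem 1.1]{BCDG} says that $r^+$ and $r^-$ are bounded below along all of the ray. That theorem follows from the corollary and \eqref{local}, which bounds $k_\Delta(z_n,\gamma(t_n))$ whenever $B_U(\gamma(t_n),R)\subset\Delta$ and $k_U(z_n,\gamma(t_n))<R_0<R$.

\section{Asymptotic comparison of domains}\label{compare}

The purpose of this section is to transfer slopes from one domain to another. Let $\gamma:[0,+\infty)\to\Delta\cap U$ be a continuous curve. We say that $\Delta$ and $U$ {\sl agree along $\gamma$} if, for every $\varepsilon\in(0,1)$ and all sufficiently large $t$,
\[
Q_\Delta(\gamma(t),\varepsilon)\subset U\quad\text{and}\quad Q_U(\gamma(t),\varepsilon)\subset\Delta.
\]

\begin{lemma}\label{core}
The domains $\Delta$ and $U$ agree along $\gamma$ if and only if, for every $R>0$ and all sufficiently large $t$, we have $B_\Delta(\gamma(t),R)\subset U$ and $B_U(\gamma(t),R)\subset\Delta$.
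\end{lemma}

\begin{proof}
By \eqref{distance}, $B_\Delta(z,R)\subset Q_\Delta(z,e^{-4R})$. Conversely, take a grid of squares of side $\varepsilon\delta_\Delta(z)/4$. At most $100\varepsilon^{-4}$ of them meet the connected set $Q_\Delta(z,\varepsilon)$. By \eqref{koebe}, each of these has hyperbolic diameter less than $1$. Hence $Q_\Delta(z,\varepsilon)\subset B_\Delta(z,100\varepsilon^{-4})$.
\end{proof}

Consider a regular $C^2$ curve through $z\in\Delta$. Its {\sl curvature} $\mathsf K_\Delta$ at $z$ is half the signed Euclidean curvature at $0$ of its preimage under a Riemann map sending $0$ to $z$. This is a conformal invariant, and it vanishes on geodesics.

\begin{lemma}\label{identity}
Let $\Delta$ and $U$ agree along $\gamma$. Let $f_t:\D\to\Delta$ and $g_t:\D\to U$ be the Riemann maps sending $0$ to $\gamma(t)$ with positive derivative. Then $\psi_t:=f_t^{-1}\circ g_t$ tends to the identity, uniformly on compacta, as $t\to+\infty$. In particular, if $\gamma$ is regular and $C^2$, then at $\gamma(t)$
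\[
\kappa_\Delta=(1+o(1))\kappa_U,\qquad \mathsf K_\Delta=(1+o(1))\mathsf K_U+o(1).
\]
\end{lemma}

\begin{proof}
Fix $r<1$. By Lemma \ref{core}, for large $t$ both $\psi_t$ and $g_t^{-1}\circ f_t$ map $r\D$ into $\D$ and fix $0$. The Schwarz lemma gives $r\leq\psi_t'(0)\leq1/r$. So every limit of $\psi_t$ is a self-map of $\D$ fixing $0$ with derivative $1$, hence the identity. The last assertions follow from $\psi_t'(0)\to1$ and $\psi_t''(0)\to0$.
\end{proof}

\begin{lemma}\label{curvature}
A regular $C^2$ curve $[0,+\infty)\to\Delta$ of infinite hyperbolic length whose curvature tends to $0$ converges orthogonally in $\Delta$.
\end{lemma}

\begin{proof}
We may take $\Delta=\Ha$. Parameterize the curve as $w(s)$, $s\geq0$, with $w'=(\Re w)e^{i\varphi}$. Computing the curvature at $w_0$ with the map $w\mapsto(w-w_0)/(w+\overline{w_0})$, we get
\[
\varphi'=\sin\varphi+\mathsf K_\Ha.
\]
Fix $\beta\in(0,\pi/2)$ and take $s$ so large that $|\mathsf K_\Ha|<\frac12\sin\beta$ from then on. Whenever $\varphi$ is at distance at least $\beta$ from $\pi\mathbb Z$, it moves towards the nearest odd multiple of $\pi$ with speed at least $\frac12\sin\beta$. So either $\varphi$ remains within $\beta$ of an even multiple of $\pi$, or it is eventually trapped within $\beta$ of an odd one. As $\beta$ is arbitrary, $\varphi\to j\pi$ for some integer $j$.

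Thus $d\,\Im w/d\,\Re w\to0$ and $(\log\Re w)'\to(-1)^j$. If $j$ is even, then $w\to\infty$ and $\Im w/\Re w\to0$. If $j$ is odd, then $|w'|=\Re w$ decays exponentially, so $w$ tends to a point $ib\in\partial\Ha$ and $(\Im w-b)/\Re w\to0$. In both cases the convergence is orthogonal.
\end{proof}

The next result is an invariant form of Ostrowski's theorem on the preservation of angles at the boundary \cite{Ost}. It applies in particular when $\Delta\subset U$ contains a horodisc of $U$, which is the situation of \cite{BCDG2,Z1}.

\begin{proposition}\label{transfer}
Let $\Delta$ and $U$ agree along a curve $\gamma$ which converges non-tangentially in $U$. Then $\gamma$ converges non-tangentially in $\Delta$, with the same slope. The same holds for every sequence converging non-tangentially in $U$ to the endpoint of $\gamma$.
\end{proposition}

\begin{proof}
Choose a biholomorphism $G:\strip\to U$ such that $\gamma(t)=G(x(t)+iy(t))$, with $x(t)\to+\infty$ and $\sup|y(t)|<\pi/2$. Let $\eta(x):=G(x)$, a geodesic of $U$.

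Every large $x$ equals $x(t)$ for some $t$, and $t\to+\infty$ with $x$. The distance $k_U(\eta(x),\gamma(t))$ is bounded. By Lemma \ref{core} and \eqref{local}, $\eta(x)\in\Delta$ for large $x$, and $k_\Delta(\eta(x),\gamma(t))$ is bounded too. By Lemma \ref{core} again, $\Delta$ and $U$ agree along a tail of $\eta$. Lemmas \ref{identity} and \ref{curvature} now show that $\eta$ converges orthogonally in $\Delta$. So there is a biholomorphism $F:\Delta\to\strip$ such that $\chi:=F\circ G$ satisfies $\Re\chi(x)\to+\infty$ and $\Im\chi(x)\to0$ as $x\to+\infty$.

Let $\chi_x(\zeta):=\chi(x+\zeta)-\Re\chi(x)$. Then $\chi_x(0)\to0$. By Lemma \ref{identity}, the family $\{\chi_x\}$ is normal as $x\to+\infty$, and its limits are automorphisms of $\strip$. They fix $0$ and map $\R$ into $\R$, so they are $\zeta\mapsto\pm\zeta$. By continuity $\chi'(x)$ tends either to $1$ or to $-1$, and $\Re\chi(x)\to+\infty$ excludes the latter. Hence $\chi_x$ tends to the identity. This means that
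\[
F(G(x+iy))=\Re\chi(x)+iy+o(1)\quad\text{as }x\to+\infty,
\]
uniformly for $y$ in compact subsets of $(-\pi/2,\pi/2)$. We conclude by \eqref{angle}.
\end{proof}

To prove that two domains agree, we shall use the following form of the kernel theorem.

\begin{lemma}\label{kernel}
Let $z_n\in\Delta\cap U$ and let $A_n$ be complex affine automorphisms of $\C$. Suppose that biholomorphisms $g_n:\strip\to A_n(\Delta)$ and $\tilde g_n:\strip\to A_n(U)$ converge, uniformly on compacta, to the same univalent map $g$. Suppose also that $A_n(z_n)$ tends to a point of $g(\strip)$. Then, for every $R>0$ and all large $n$, $B_\Delta(z_n,R)\subset U$ and $B_U(z_n,R)\subset\Delta$.
\end{lemma}

\begin{proof}
By Hurwitz's theorem, each compact subset of $g(\strip)$ lies in $g_n(\strip)\cap\tilde g_n(\strip)$ for large $n$, and $g_n^{-1}\to g^{-1}$ on it. So $g_n^{-1}(A_n(z_n))$ converges in $\strip$. Consequently $A_n(B_\Delta(z_n,R))\subset g_n(K)$ for a fixed compact set $K\subset\strip$. For large $n$, the sets $g_n(K)$ lie in a fixed compact subset of $g(\strip)$, hence in $A_n(U)$. The other inclusion is symmetric.
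\end{proof}

\section{Trajectories with a single slope}\label{slopes}

We now characterize the half-lines whose slope is one point of $(-\pi/2,\pi/2)$. The starting point is the behavior of the rescaled domains.

\begin{lemma}\label{blowup}
Suppose that $i[0,+\infty)\subset\Delta$ has slope $\{-\alpha\}$, where $|\alpha|<\pi/2$. Let $t_n\to+\infty$ and $A_n(w):=(w-it_n)/\delta_\Delta(it_n)$. After passing to a subsequence, there are biholomorphisms $g_n:\strip\to A_n(\Delta)$ converging to a univalent map $g$ such that $g(i\alpha)=0$ and $g(\R+i\alpha)\subset i\R$.
\end{lemma}

\begin{proof}
Let $F:\Delta\to\strip$ be a biholomorphism with $\Re F(it)\to+\infty$. By \eqref{angle}, $\Im F(it)\to\alpha$. Write $F(it_n)=x_n+iy_n$ and let $g_n(\zeta):=A_n(F^{-1}(x_n+\zeta))$. Then $g_n(iy_n)=0$, and by \eqref{koebe} $|g_n'(iy_n)|$ is bounded away from $0$ and $\infty$. So a subsequence converges to a univalent map $g$ with $g(i\alpha)=0$.

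Let $0<\tau<1/2$. Since $\D\subset A_n(\Delta)$, the points $g_n^{-1}(i\tau)$ stay in a compact subset of $\strip$. Their imaginary parts tend to $\alpha$, because $A_n^{-1}(i\tau)$ lies on the half-line above $it_n$. Hence $i\tau\in g(\R+i\alpha)$. The real analytic function $x\mapsto\Re g(x+i\alpha)$ thus has uncountably many zeros, and vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orth}]
Assume that $p=0$. The condition in the statement says that $\Delta$ and its mirror image $\Delta^*$ agree along the half-line.

Suppose that they do. Along the half-line we have $\mathsf K_{\Delta^*}=-\mathsf K_\Delta$, since reflection changes the sign of curvature. Lemma \ref{identity} gives $(2+o(1))\mathsf K_\Delta=o(1)$. By Lemma \ref{curvature}, the convergence is orthogonal.

Conversely, suppose that the convergence is orthogonal, and let $t_n\to+\infty$. Apply Lemma \ref{blowup} with $\alpha=0$. By the reflection principle, $g(\overline\zeta)^*=g(\zeta)$. Therefore the biholomorphisms $\tilde g_n(\zeta):=g_n(\overline\zeta)^*$ from $\strip$ onto $A_n(\Delta^*)$ also converge to $g$. By Lemma \ref{kernel}, the inclusions of Lemma \ref{core} hold along a subsequence of $\{t_n\}$. Since $\{t_n\}$ is arbitrary, $\Delta$ and $\Delta^*$ agree along the half-line.
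\end{proof}

For the other slopes we assume that
\begin{equation}\label{normal}
\Delta\cap i\R=L:=i(0,+\infty).
\end{equation}
After a translation, this holds for the Koenigs domain of every parabolic semigroup of zero hyperbolic step. For such a semigroup all trajectories have the same slope \cite{CD}. Reflection changes the sign of the slope, so it suffices to treat $\theta\in(-\pi/2,0]$.

Let $\Delta^+:=\Delta\cap\Ha$ and $U:=\Delta^+\cup L\cup(\Delta^+)^*$. The domain $U$ is simply connected and symmetric, so $L$ is one of its geodesics. Define
\[
\lambda:=\frac{\pi+2\theta}{\pi-2\theta},\qquad\Delta_\theta:=\Delta^+\cup\Big\{z\in U:\ \tanh k_U(z,L)<\tan\frac{\lambda\pi}4\Big\}.
\]
This domain depends only on $\theta$ and on the right half of $\Delta$. Note that $\Delta_0=U$.

\begin{theorem}\label{slope}
Let $\Delta$ satisfy \eqref{normal} and let $\theta\in(-\pi/2,0]$. Then the half-line $t\mapsto it$, $t\geq1$, has slope $\{\theta\}$ in $\Delta$ if and only if $\Delta$ and $\Delta_\theta$ agree along it.
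\end{theorem}

\begin{proof}
Let $\alpha:=-\theta$. Let $G:U\to\strip$ be a biholomorphism with $G(L)=\R$ and $G(it)\to+\infty$ as $t\to+\infty$. It maps $\Delta^+$ onto the lower half of $\strip$. Since $\tanh k_\strip(x+iy,\R)=\tan(|y|/2)$, we have $\Delta_\theta=\{z\in U:\Im G(z)<\lambda\pi/2\}$. Thus
\[
F_\theta:=\frac2{1+\lambda}\,G+i\alpha
\]
maps $\Delta_\theta$ onto $\strip$, $L$ onto $\R+i\alpha$, and $\Delta^+$ onto $P:=\{-\pi/2<\Im\zeta<\alpha\}$. By \eqref{angle}, the half-line has slope $\{\theta\}$ in $\Delta_\theta$. Sufficiency follows from Proposition \ref{transfer}.

Conversely, suppose that the slope in $\Delta$ is $\{\theta\}$. The two ends of $L$ determine different prime ends. So we can choose a biholomorphism $F:\Delta\to\strip$ such that $\Re F(it)$ tends to $-\infty$ as $t\to0$ and to $+\infty$ as $t\to+\infty$. The map $\chi:=F\circ F_\theta^{-1}$ sends $P$ onto the part of $\strip$ below $F(L)$. When $\strip$ is identified with $\D$, both of these sets are Jordan domains, so $\chi$ extends to a homeomorphism of their closures. It sends the upper edge of $P$ to $F(L)$, hence the lower edge to the lower edge of $\strip$.

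The bounded harmonic function $\Im(\chi(\zeta)-\zeta)$ therefore vanishes on the lower edge of $P$. By \eqref{angle}, it tends to $0$ along the upper edge as $\Re\zeta\to+\infty$. By the Poisson formula, it tends to $0$ uniformly in $P$ as $\Re\zeta\to+\infty$.

Let $t_n\to+\infty$ and write $F_\theta(it_n)=x_n+i\alpha$. Put $x_n':=\Re\chi(x_n-i)$ and $\chi_n(\zeta):=\chi(x_n+\zeta)-x_n'$. By what we have just proved, $\chi_n$ tends to the identity on compacta of $P$. Let
\[
\tilde g_n(\zeta):=A_n(F_\theta^{-1}(x_n+\zeta)),\qquad g_n(\zeta):=A_n(F^{-1}(x_n'+\zeta)),
\]
where the affine map $A_n$ is chosen so that $\tilde g_n(-i)=0$ and $\tilde g_n'(-i)=1$. Along a subsequence, $\tilde g_n$ converges to a univalent map $g$ on $\strip$. Since $g_n\circ\chi_n=\tilde g_n$ on $P$, we have $g_n\to g$ near $-i$. The univalent maps $g_n$ then form a normal family, and $g_n\to g$ on $\strip$. Moreover, $A_n(it_n)=\tilde g_n(i\alpha)\to g(i\alpha)$. Lemmas \ref{kernel} and \ref{core} show that $\Delta$ and $\Delta_\theta$ agree along the half-line.
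\end{proof}

\begin{remark}
Suppose that $\Delta$ is starlike at infinity. For $t\geq0$, the translation $z\mapsto z+it$ maps $U$ into $U$ and $L$ into $L$, so it does not increase $k_U(\cdot,L)$. Hence $\Delta_\theta$ is starlike at infinity as well. Every right half of a Koenigs domain satisfying \eqref{normal} can thus be completed to a Koenigs domain with any given slope $\theta\in(-\pi/2,0]$. By Theorem \ref{slope}, any two such completions agree along $L$.
\end{remark}

We end by showing that equality of $\delta^+$ and $\delta^-$ does not force orthogonal convergence, or even a single slope. The example also gives a short proof of \cite[Proposition 1.3]{BCDG}.

\begin{proposition}\label{example}
There is a parabolic semigroup of zero hyperbolic step whose Koenigs domain contains $0$ and satisfies $\delta^+(t)=\delta^-(t)$ for all $t>0$, with $p=0$, and whose slope is an interval $[a,b]$ with $-\pi/2<a<b<\pi/2$.
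\end{proposition}

\begin{proof}
For $n\geq0$ let
\[
K_n^+:=\{\Re w\geq2^n,\ \Im w\leq4^n\},\qquad K_n^-:=\{\Re w=-2^n,\ \Im w\leq4^n\},
\]
and let $\Omega:=\C\setminus\bigcup_n(K_n^+\cup K_n^-)$. This domain is starlike at infinity and meets every vertical line. So it is the Koenigs domain of a parabolic semigroup of zero hyperbolic step. Each point $it$ is equidistant from $K_n^+$ and $K_n^-$, whence $\delta^+=\delta^-$. By Theorem \ref{ray}, the slope is a compact interval in $(-\pi/2,\pi/2)$.

Suppose that it is a single point $\{-\alpha\}$. Apply Lemma \ref{blowup} with $t_n=2\cdot4^n$, for which $\delta_\Omega(it_n)=2^{n+1}$ when $n\geq1$. The domains $A_n(\Omega)$ converge in the kernel sense to $\{|\Re w|<1\}$, so this strip is $g(\strip)$. The imaginary axis is one of its geodesics. Hence $\R+i\alpha$ is a geodesic of $\strip$, and $\alpha=0$.

On the other hand, $\delta_\Omega(i4^n)=2^n$ for $n\geq1$. The broken line with vertices $i4^n+2^n\xi$, for $\xi=0,\ i,\ i-\frac32,\ -\frac32$, lies in $Q_\Omega(i4^n,1/3)$. The mirror image of its last vertex belongs to $K_n^+$. By Theorem \ref{orth}, the convergence is not orthogonal, a contradiction.
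\end{proof}

\end{document}
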